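\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Qbar}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Exp}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\title{Algebraic Invariants for Linear Hybrid Automata\\ with Clocks and Stopwatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that computes all polynomial relations holding at each
location of a hybrid automaton with linear differential equations and affine
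updates, whose transitions are guarded by the clocks of a timed automaton.
Over a bounded time horizon the guards may also test stopwatches. The
coefficients of the dynamics may depend polynomially on real parameters that
are chosen afresh and compared during a run. Strongest algebraic invariants
were previously known to be computable for linear hybrid automata without
guards. The key step is an exact discretisation theorem, valid even for
polynomial updates: the unboundedly many real numbers chosen along a run can
be replaced by a fixed finite set of indeterminates without changing any
polynomial relation.
\end{abstract}

\section{Introduction}

The usual way to prove a system safe is to find a property that holds in all
its reachable states and excludes the bad ones. Finding such invariants
automatically is a basic problem in program analysis and in control theory.
Polynomial equations are an attractive language for them. They express
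conservation laws and other nonlinear dependencies, and all the equations
that hold at a given control location follow from finitely many. Every system
therefore has a \emph{strongest algebraic invariant}, the Zariski closure of
its reachable set, and one can ask for an algorithm that outputs it.

This paper addresses that question for hybrid automata \emph{with guards}. We
consider a \emph{plant} whose variables obey a linear differential equation in
each location and undergo an affine update on each transition. The transitions
are governed by \emph{timers}, which can be reset and compared with constants.
A timer that always has slope $1$ is a clock, and one that can be halted is a
stopwatch. Timers express periods, deadlines, dwell times and pre-emption.
Deleting the guards gives a sound abstraction, but it loses every relation
that depends on timing.

For discrete programs, M\"uller-Olm and Seidl~\cite{MS04} computed the
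polynomial relations of bounded degree. Hrushovski, Ouaknine, Pouly and
Worrell~\cite{HOPW23} computed all relations for unguarded affine programs and
showed that this is impossible for polynomial programs. Their algorithm has
since been extended to one-counter control~\cite{ANSW25}. For hybrid systems,
Rodr\'iguez-Carbonell and Tiwari~\cite{RT05} found the strongest invariant of
a single linear differential equation. The methods of~\cite{SSM08,San10,GP14}
apply to nonlinear systems, but do not guarantee the strongest invariant. The
closest work, and our starting point, is that of Majumdar, Ouaknine, Pouly and
Worrell~\cite{MOPW20}. They compute the strongest algebraic invariants of
\emph{unguarded} linear hybrid automata. They also show that equality guards
on variables of slopes $-1$, $0$ and $1$ make the least algebraic inductive
invariant uncomputable. We know of no earlier algorithm for the strongest
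invariant of a linear plant with guards on even one clock.

\textbf{Main results.} There are two classical settings in which reachability
is decidable for guarded timers: clocks over unbounded time~\cite{AD94}, and
timers with arbitrary nonnegative slopes over bounded time~\cite{BDG11}.
\textbf{First,} we show that in both settings the strongest algebraic
invariants of an arbitrary linear plant are computable. The plant may moreover
depend polynomially on real parameters, so the theorem covers bilinear systems
with sample-and-hold inputs. The invariants have transcendental coefficients
in general, and the algorithm finds these exactly, without assuming any
conjecture. \textbf{Second,} we prove an exact discretisation theorem: every
such automaton has the same polynomial relations as a finite unguarded program
over a field of functions. This holds for arbitrary polynomial updates, for
which it yields all relations up to any given degree. \textbf{Third,} we show
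that the one restriction we place on how updates use clocks cannot be
dropped. Unlike the familiar limits on guards, this limit is not inherited
from reachability.

The difficulty in the first two results is that a run makes unboundedly many
real-valued choices. Guards tie these choices together, and there need be no
moment at which they all expire. The possible effects of successive steps are
therefore not independent sets of matrices, and the reduction of~\cite{MOPW20}
to a matrix semigroup does not apply.

In Section~\ref{sec:order} we replace timers by registers on which only order
comparisons are made. For clocks this is the familiar representation by
timestamps~\cite{FHL16}. For stopwatches we build on the slicing of time
in~\cite{BDG11}, but we must preserve all runs, whereas reachability allows a
run to be replaced by a short one. In Section~\ref{sec:finite} we remove the
comparisons by analytic continuation, and then \emph{recycle} the real
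choices. A state in $\R^n$ cannot determine all of $n+1$ independent
parameters, so one of them can always be used again as if it were new. Related
finiteness results are known for \emph{linear} relations in register
automata~\cite{CLTW17,BFKM21}. Here we need a number of parameters that is
independent of the degree of the relation. Section~\ref{sec:compute} computes
the invariants of the resulting program, adapting the methods
of~\cite{DJK05,HOPW23} to a function field. Section~\ref{sec:limits} treats
uncomputability. We do not obtain complexity bounds.

\section{Examples}

\subsection{Pulse-width modulation}\label{sec:pwm}

The RC circuit of~\cite{MOPW20} has a switch that may be operated at any
time. Let us drive it periodically instead. In suitable units, the capacitor
voltage satisfies $\dot V=1-V$ when the switch is closed and $\dot V=-V$ when
it is open. At time $0$ the switch is closed and $V=0$. It first opens at an
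arbitrary time $\delta\in(0,1)$, and this resets a clock $b$. From then on it
closes when a clock $a$ equals $1$, resetting $a$, and opens when $b=1$,
resetting $b$. The duty cycle $\delta$ is thus unknown but constant. At each
closing we record the voltage by $(y_0,y_1,y_2):=(V,y_0,y_1)$, where the $y_i$
start at $0$.

At integer times we have $V(n)=\beta(1-e^{-n})$, with
$\beta=(e^\delta-1)/(e-1)$. Hence in the locations visited from time $2$
onwards,
\[ e\,(y_0-y_1)=y_1-y_2 . \]
This equation generates all relations among the $y_i$, because the pairs
$(\beta,\beta e^{-n})$ are Zariski dense in the plane. In particular no
nonzero relation among them has algebraic coefficients. The equation is lost
if the guards are deleted.

\subsection{A pipeline of rotors}

Two rotors, with positions $(x_1,y_1)$ and $(x_2,y_2)$ initially at $(1,0)$,
process a stream of arbitrary real commands. While rotor $i$ executes a
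command $r_i$ it obeys
\[ \dot x_i=-r_iy_i,\qquad \dot y_i=r_ix_i , \]
and otherwise it is at rest. The first rotor executes each command for exactly
one time unit. It then hands the command to the second, which executes it for
exactly two. Meanwhile the first may start on the next command. This system
has two clocks and two parameters, and its differential equations are
nonlinear in $(r,x,y)$.

When both rotors have finished all commands received, their angles are
$\theta$ and $2\theta$ for an arbitrary $\theta$. The relations among the
positions are then generated by
\[ x_1^2+y_1^2=1,\qquad x_2=x_1^2-y_1^2,\qquad y_2=2x_1y_1 . \]
If the rotors can be pre-empted then the clocks become stopwatches, and our
algorithm applies over any bounded time horizon.

\section{Mathematical Background}

Let $\Qbar$ be the field of algebraic numbers. For a field $K$ and
$X\subseteq K^n$, let $\I(X)$ be the ideal of polynomials vanishing on $X$.
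Its zero set is the Zariski closure $\overline X$. Polynomial maps are Zariski
continuous and take irreducible sets to irreducible sets. For sets of matrices
we have $\overline X\cdot\overline Y\subseteq\overline{XY}$. Over the
algebraic closure of $\Q(y_1,\dots,y_b)$, Gr\"obner bases allow us to test
inclusion of varieties and to compute the ideals of their unions,
intersections and polynomial images~\cite{BW93}.

The Lindemann--Weierstrass theorem~\cite[Theorem~1.4]{Bak75} says that the
exponentials of distinct algebraic numbers are linearly independent over
$\Qbar$. Consequently we can compute exactly in the field
\[ \E:=\Qbar(e^\alpha:\alpha\in\Qbar), \]
writing its elements as quotients of finite sums $\sum_i\beta_ie^{\alpha_i}$
with $\alpha_i,\beta_i\in\Qbar$. This field is effectively closed under taking
real and imaginary parts.

Let $\Exp_n$ be the ring of functions on $\R^n$ generated by the polynomials
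with real algebraic coefficients and by the entries of $e^{B}$, where $B$
ranges over square matrices of such polynomials. Its elements are given by
expressions in these generators, and they extend to entire functions on
$\Cx^n$. Substituting rational affine forms into such a function gives another
one. We often use the fact that an analytic function on $\R^n$ that vanishes
on a nonempty open set vanishes everywhere.

A \emph{cell} is a subset of $\R^n$ defined by finitely many linear equations
and strict linear inequalities with rational coefficients. A nonempty cell is
open in its affine hull. An \emph{order constraint} is a Boolean combination
of comparisons ($<$, $=$) among real variables and rational constants. Given a
finite set $\Gamma$ of constants, the \emph{type} of a real tuple is the set
of comparisons among its entries and $\Gamma$ that it satisfies. There are
finitely many types of each length, and each defines a cell.

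\section{Algebraic Invariants for Hybrid Automata with Timers}\label{sec:model}

An automaton $\A$ has \emph{timers} $c=(c_1,\dots,c_k)$, \emph{parameters}
$r=(r_1,\dots,r_\ell)$ and \emph{plant variables} $x=(x_1,\dots,x_d)$. A
\emph{timer constraint} is a conjunction of comparisons $c_i\bowtie n$, with
$n\in\N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. It \emph{bounds} $c_i$ if it has
a conjunct $c_i<n$, $c_i\le n$ or $c_i=n$.

The automaton has a finite set $Q$ of locations. Each $q\in Q$ carries a timer
constraint $J_q$, slopes $\rho_i(q)\in\Q_{\ge0}$, and a $d\times d$ matrix
$A_q(r)$ of polynomials. Time may pass in $q$ for as long as $J_q$ holds, and
the variables then obey
\[ \dot c_i=\rho_i(q),\qquad \dot r=0,\qquad \dot x=A_q(r)\,x . \]
Inhomogeneous terms can be expressed using a plant variable equal to $1$.

There are finitely many edges $(p,g,h,Z,f,q)$. Here $p,q\in Q$, the guard $g$
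is a timer constraint, $h(r,r')$ is an order constraint, $Z$ is a set of
timers, and the update $f(x,c,r,r')$ is a polynomial map to $\R^d$. We require
that $f$ depend only on timers that $g$ bounds. The edge can be taken from $p$
when $c$ satisfies $g$. It chooses $r'$ satisfying $h(r,r')$, sets
$x:=f(x,c,r,r')$ and $r:=r'$, and resets the timers in $Z$ to zero. The result
must satisfy $J_q$.

Runs start in a location $q_0$ with $c=0$, $r=0$ and $x=x_0$, and we assume
that $J_{q_0}$ holds there. The entries of $x_0$ and the coefficients of all
polynomials are real algebraic numbers. We say that $\A$ is
\begin{itemize}
\item \emph{linear} if every update is affine in $x$;
\item \emph{timed} if all slopes equal $1$;
\item \emph{time-bounded} if some timer has slope $1$ everywhere, is never
reset, and is bounded by every $J_q$.
\end{itemize}
A time-bounded automaton can still take arbitrarily many edges in a run.

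Let $S_q\subseteq\R^{k+\ell+d}$ be the set of values of $(c,r,x)$ reachable in
location $q$. The \emph{strongest algebraic invariant} at $q$ is
$\overline{S_q}$. It is contained in the value at $q$ of every algebraic
inductive invariant. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an algorithm that, given a linear automaton that is timed or
time-bounded, computes for each location $q$ a finite generating set of the
ideal $\I(S_q)\subseteq\R[c,r,x]$. The generators have coefficients in
$\E\cap\R$.
\end{theorem}

For polynomial updates the whole ideal is uncomputable even without
timers~\cite{HOPW23}, but we can compute it degree by degree.

\begin{theorem}\label{thm:degree}
There is an algorithm that, given any timed or time-bounded automaton, a
location $q$ and $D\in\N$, computes a basis over $\R$ of the polynomials of
degree at most $D$ in $\I(S_q)$. The basis has coefficients in $\E\cap\R$.
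\end{theorem}

In proving both theorems it is enough to consider relations among the plant
variables. Indeed, we can add a plant variable equal to $1$, a copy of each
timer (with the same slopes and resets), and a copy of each parameter (updated
to its new value on every edge). This preserves all the conditions above. From
now on $S_q$ denotes the set of reachable values of $x$.

\begin{remark}
Theorem~\ref{thm:main} extends to an initial real variety $T$ in place of
$x_0$, and so includes the computability theorem of~\cite{MOPW20}. Apply it to
the automaton that tracks the matrix of the affine map $x_0\mapsto x$, and
take the closure of the image of $T$ under the resulting variety of maps.
Also, when no update mentions a timer, the plant values depend on the timers
only through the timed sequence of edges. The relations among plant variables
are then computable for any controller that can be translated into a timed
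automaton with the same finite timed traces. This includes initialised
rectangular automata~\cite{HKPV98}.
\end{remark}

\section{Reducing Timer Guards to Order Constraints}\label{sec:order}

An \emph{order program} has \emph{data} $u\in\R^n$ and plant variables
$x\in\R^d$. It has finitely many nodes and finitely many edges
$(v,\psi,f,v')$. Here $\psi(u,u')$ is an order constraint, and $f(u,u',x)$ is
a $d$-tuple of polynomials in $x$ with coefficients in $\Exp_{2n}$. Taking the
edge means choosing $u'$ with $\psi(u,u')$ and setting $x:=f(u,u',x)$ and
$u:=u'$. There are finitely many initial pairs $(v,C)$, with $C\subseteq\R^n$
a cell. A run from such a pair starts at $v$ with any $u\in C$ and with
$x=x_0$.

An order program \emph{simulates} $\A$ if its nodes are labelled by locations
so that $S_q$ is exactly the set of plant values reachable at nodes labelled
$q$. Both constructions below have updates affine in $x$ when $\A$ is linear.
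Let $M\ge1$ be an integer at least as large as every constant in the timer
constraints of $\A$. Each $J_q$ is convex, so it holds throughout a delay if
it holds at both ends.

\begin{proposition}\label{prop:timed}
Given a timed automaton, one can compute an order program that simulates it.
\end{proposition}
\begin{proof}
Let $T$ be the current time and $T_i$ the time of the last reset of $c_i$
(initially $0$). Let $\tau$ and $s_i$ be their fractional parts, and put
\[ \nu_i=\min(\lfloor T\rfloor-\lfloor T_i\rfloor,\,M+1),\qquad
   \tilde c_i=\nu_i+\tau-s_i . \]
Either $\tilde c_i=c_i$, or both exceed $M$. Hence $c$ and $\tilde c$ satisfy
the same guards and the same constraints $J_q$, and they agree on every timer
that a satisfied guard bounds. The sign of $\tilde c_i-n$ is that of
$\nu_i-n$ if $\nu_i\ne n$, and is that of $\tau-s_i$ otherwise. For fixed
$\nu$, a timer constraint on $\tilde c$ is thus an order constraint on
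$(\tau,s)$.

The program has nodes $(q,\nu)$ and data $(\tau,s,r)$, with $\nu$ and the data
initially zero. It has three kinds of edge. Each leaves unmentioned values
unchanged and requires the constraint $J$ of its target to hold afterwards.
\begin{itemize}
\item A \emph{delay} chooses $\tau'$ with $\tau\le\tau'<1$ and sets
$x:=e^{A_q(r)(\tau'-\tau)}x$.
\item A \emph{tick} sets $\tau'=0$, replaces each $\nu_i$ by
$\min(\nu_i+1,M+1)$, and sets $x:=e^{A_q(r)(1-\tau)}x$.
\item A \emph{jump}, for an edge $(p,g,h,Z,f,q)$ of $\A$, requires
$g(\tilde c)$ and $h(r,r')$. It sets $x:=f(x,\tilde c,r,r')$, and it sets
$s_i'=\tau$ and $\nu_i:=0$ for $c_i\in Z$.
\end{itemize}
Each edge describes a step of $\A$. Conversely, every passage of time in $\A$
splits into finitely many ticks followed by a delay.
\end{proof}

Guards on stopwatches are linear constraints on sums of delays, and order
constraints alone cannot express them. Over bounded time, however, all the
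linear constraints that matter can be imposed once, on the initial data.

\begin{proposition}\label{prop:bounded}
Given a time-bounded automaton, one can compute an order program that
simulates it.
\end{proposition}
\begin{proof}
Let $\sigma\in\R^Q$ record the total time spent so far in each location, and
let $s_i\in\R^Q$ be the value of $\sigma$ at the last reset of $c_i$
(initially $0$). Regarding $\rho_i$ as a vector in $\Q_{\ge0}^Q$, we have
\begin{equation}\label{eq:timer}
 c_i=\rho_i\cdot(\sigma-s_i).
\end{equation}
Choose an integer $H$ greater than twice the largest slope. Put
$\varepsilon=1/H$ and $L=MH+2+kMH(M+2)$. The data are $\sigma$, the $s_i$, the
parameters $r$, and \emph{checkpoints} $D_1,\dots,D_L\in\R^Q$ that never
change. Partition the space of checkpoints into cells according to the signs
of all the numbers
\[ \rho_i\cdot(D_j-D_{j'})-n\qquad
   (1\le i\le k,\quad 1\le j,j'\le L,\quad 0\le n\le M). \]
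The nodes are pairs $(q,C)$ with $C$ one of these cells, and no edge changes
$C$. A run starts at any $(q_0,C)$, with $D\in C$ and all other data zero.

Say that a type $\theta$ \emph{certifies} a timer constraint in $C$ if every
data vector of type $\theta$ with $D\in C$ satisfies that constraint
via~\eqref{eq:timer}. This is decidable by linear arithmetic. At nodes $(q,C)$
we replace each timer constraint by the disjunction of the types that certify
it. A delay in $q$ chooses $\sigma_q'\ge\sigma_q$ and sets
$x:=e^{A_q(r)(\sigma'_q-\sigma_q)}x$. A jump checks the guard and $h(r,r')$,
applies the update, and sets $s_i'=\sigma$ for $c_i\in Z$. Both check the
constraint $J$ of the target. Every run of this program describes a run of
$\A$.

Conversely, fix a run of $\A$. Its duration $T$ is at most $M$, and
$\sigma(t)$ is continuous and componentwise nondecreasing on $[0,T]$. For each
timer, the resets divide the run into consecutive \emph{lives}, each occupying
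a time interval $[a,b]$. Call a life \emph{long} if $b-a>\varepsilon$. Each
timer has at most $MH$ long lives. As checkpoints take the vectors $\sigma(t)$
for the following times, repeating one if there are fewer than $L$:
\begin{itemize}
\item $T$ and the multiples of $\varepsilon$ in $[0,T]$;
\item for each long life $[a,b]$ of each timer $c_i$, the times $a$ and $b$,
and for each $n\in\{1,\dots,M\}$ that $c_i$ attains in this life, one time
$t_n$ at which it does so. We also put $t_0=a$.
\end{itemize}
Write $D_{[t]}$ for the checkpoint chosen for time $t$, and let $C$ be the
cell containing $D$. Consider a configuration of the run, at time $t$ in a
life $[a,b]$ of $c_i$. We claim that $C$ and the type of the data determine
the sign of $c_i-n$ for every $n\in\{0,\dots,M\}$.

Suppose that the life is not long. There are checkpoint times $t_-\le a$ and
$t_+\ge b$ with $t_+-t_-\le2\varepsilon$. The type records that
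$D_{[t_-]}\le s_i\le\sigma\le D_{[t_+]}$ componentwise, and $C$ records that
$\rho_i\cdot(D_{[t_+]}-D_{[t_-]})<1$. Together they imply $0\le c_i<1$.
Moreover $c_i=0$ exactly when $\sigma$ and $s_i$ agree on the support of
$\rho_i$, and the type records this too.

Suppose that the life is long. The type records that $s_i=D_{[a]}$. If $n$ is
attained then $C$ records that $\rho_i\cdot(D_{[t_n]}-D_{[a]})=n$, so
\[ c_i-n=\rho_i\cdot(\sigma-D_{[t_n]}). \]
The entries of $\sigma-D_{[t_n]}$ are all nonnegative or all nonpositive. The
type records their signs and thus determines the sign of $c_i-n$. If $n$ is
not attained then, by continuity, $\rho_i\cdot(D_{[b]}-D_{[a]})<n$. This is
recorded by $C$, and the type records $\sigma\le D_{[b]}$, so together they
imply $c_i<n$.

This proves the claim. Every timer constraint checked along the run is
therefore certified, and the program can follow the run.
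\end{proof}

\section{Reducing Order Constraints to Finite Discrete Dynamics}\label{sec:finite}

We first remove the order constraints. An \emph{input program} is a finite
graph in which each node $v$ has an arity $n_v$ and states
$(y,x)\in\R^{n_v}\times\R^d$. Its edges have no guards and are of two kinds.
\begin{itemize}
\item An \emph{input edge} reads an arbitrary $z\in\R$ and maps $(y,x)$ to
$((y,z),x)$.
\item An \emph{update edge} maps $(y,x)$ to $(\pi(y),f(y,x))$. Here $\pi$
selects and reorders coordinates, and $f$ is polynomial in $x$ with
coefficients in $\Exp_{n_v}$.
\end{itemize}
There are finitely many initial pairs $(v,\lambda)$, where
$\lambda:\R^{N_0}\to\R^{n_v}$ is a rational affine map and $N_0\le n_v$. A run
from such a pair reads $z\in\R^{N_0}$ and starts in state $(\lambda(z),x_0)$.
A path $w$ from an initial pair to a node $v$ reads some number $N\ge N_0$ of
reals in total. Its final state is given by an analytic map
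\[ F_w:\R^N\to\R^{n_v}\times\R^d . \]

\begin{lemma}\label{lem:input}
Given an order program with $n$ data variables, one can compute an input
program with arities at most $2n$ and, for each node $v$, a set of nodes
$X_v$, such that the same polynomials vanish on the plant values reachable at
$v$ and on those reachable at $X_v$. Updates affine in $x$ remain affine.
\end{lemma}
\begin{proof}
Take types relative to the set $\Gamma$ of constants in the order constraints.
For a tuple $u$, let $\hat u$ list its distinct entries outside $\Gamma$, in
order of first occurrence. Among tuples of a fixed type, $u$ is a rational
affine function of $\hat u$, and the possible lists $\hat u$ form an open
cell. If $(u,u')$ has type $\eta$, then its list has the form $(\hat u,z)$,
and $\widehat{u'}=\pi_\eta(\hat u,z)$ for a fixed selection of coordinates
$\pi_\eta$.

Let $X_v$ consist of the pairs $(v,\theta)$, with $\theta$ a type of
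$n$-tuples. At such a node $y$ stands for $\hat u$. Consider an edge
$(v,\psi,f,v')$ and a type $\eta$ of $2n$-tuples that satisfies $\psi$, with
halves of types $\theta$ and $\theta'$. Join $(v,\theta)$ to $(v',\theta')$ by
a chain, through new nodes, of input edges that read $z$, followed by one
update edge. That edge applies $\pi_\eta$, and it applies $f$ with $(u,u')$
expressed in terms of $(y,z)$. For each initial pair $(v,C)$ and type
$\theta$, the set $\{\hat u:u\in C\text{ has type }\theta\}$ is a cell. If it
is nonempty, make $((v,\theta),\lambda)$ initial, where $\lambda$ is a
bijective affine parametrisation of its affine hull.

Let $w$ be a path ending in $X_v$. Let $O_w\subseteq\R^N$ consist of the
inputs for which the initial list lies in the prescribed cell and each list
$(y,z)$ comes from a pair of the prescribed type $\eta$. These conditions are
strict inequalities, so $O_w$ is open. It is nonempty, because $\R$ is densely
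ordered without endpoints, and so \emph{every} tuple of type $\theta$ extends
to a pair of type $\eta$. The runs of the order program ending at $v$
correspond exactly to such paths $w$ with inputs in $O_w$. Finally, a
polynomial composed with $F_w$ is analytic, so it vanishes on $O_w$ if and
only if it vanishes on $\R^N$.
\end{proof}

The number $N$ of inputs is unbounded. The next lemma shows that we may
identify them with one another until boundedly many remain. Fix an input
program and put $m=d+\max_vn_v$. For a path $w$, call
$\kappa:\{1,\dots,N\}\to\{1,\dots,m\}$ a \emph{colouring} if it is the
identity on $\{1,\dots,N_0\}$, and define
\[ G_{w,\kappa}(t_1,\dots,t_m):=F_w(t_{\kappa(1)},\dots,t_{\kappa(N)}). \]

\begin{lemma}[Recycling]\label{lem:recycle}
Every path $w$, ending at a node $v$, has a colouring $\kappa$ such that each
analytic function $\varphi:\R^{n_v}\times\R^d\to\R$ that vanishes on the image
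of $G_{w,\kappa}$ also vanishes on the image of $F_w$.
\end{lemma}
\begin{proof}
We use induction on $w$. For a path without edges the two images coincide. If
we append an update edge then we keep $\kappa$, and apply the induction
hypothesis to the composite of $\varphi$ with the update.

Now append an input edge to a path $w$ ending at $v$, and let
$G=G_{w,\kappa}$ be given by induction. The edge increases the arity, so
$n_v+d<m$. Choose a point at which the Jacobian of $G$ has its maximal rank
$s$. As $s<m$, the kernel of the Jacobian contains a vector with a nonzero
coordinate, say the $j$-th. On some open neighbourhood $W$ of this point, $G$
has constant rank $s$ and $t\mapsto(G(t),t_j)$ has rank $s+1$. Give the new
input the colour $j$.

Write the state after the edge as $(\xi,z)$, where $\xi$ is the previous state
and $z$ is the new input. Suppose that $\varphi(G(t),t_j)=0$ for all
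$t\in\R^m$, and let $t\in W$. By the constant rank theorem, the level set of
$G$ through $t$ is locally a manifold, and on it the $j$-th coordinate has
nonzero differential. That coordinate therefore takes all values in some open
interval while $G$ stays constant. So $z\mapsto\varphi(G(t),z)$ vanishes on an
interval, and hence on $\R$.

It follows that for each $z\in\R$ the function $t\mapsto\varphi(G(t),z)$
vanishes on $W$, and hence on $\R^m$. By the induction hypothesis,
$\varphi(\cdot,z)$ vanishes on the image of $F_w$. This holds for all $z$, as
required.
\end{proof}

A \emph{finite program over a ring $R$} is a finite graph with an initial node
and an initial vector in $R^d$, whose edges are labelled by polynomial maps
with coefficients in $R$. It has neither guards nor inputs. It is
\emph{affine} if all the maps are affine.

\begin{theorem}[Discretisation]\label{thm:disc}
Given a timed or time-bounded automaton $\A$ and a location $q$, one can
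compute $m$, a finite program $\mathcal P$ over $\Exp_m$, and a node $q^*$,
with the following property. A polynomial $P\in\Cx[x]$ vanishes on $S_q$ if
and only if $P(G)$ is the zero function for every vector $G\in\Exp_m^d$
reachable at $q^*$. If $\A$ is linear then $\mathcal P$ is affine.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:timed} or~\ref{prop:bounded}, and then
Lemma~\ref{lem:input}. Let $\Xi$ be the finite set of affine forms consisting
of $t_1,\dots,t_m$ and the coordinates of $\lambda(t_1,\dots,t_{N_0})$, for
all initial pairs $(v,\lambda)$. The program $\mathcal P$ has nodes $(v,\xi)$
with $\xi\in\Xi^{n_v}$, and initial vector $x_0$.

An input edge from $v$ to $v'$ gives edges from $(v,\xi)$ to $(v',(\xi,t_j))$
for $1\le j\le m$, labelled by the identity. An update edge gives edges from
$(v,\xi)$ to $(v',\pi(\xi))$, labelled by $f(\xi,\cdot)$. Add an initial node,
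with identity edges to the nodes $(v,\lambda(t_1,\dots,t_{N_0}))$. Add a node
$q^*$, with identity edges from all $(v,\xi)$ such that $v$ belongs to a set
$X_{v'}$ with $v'$ labelled $q$.

The vectors reachable at $q^*$ are exactly the plant components of the maps
$G_{w,\kappa}$, over all paths $w$ to such nodes $v$ and all colourings
$\kappa$. The image of each $G_{w,\kappa}$ lies in that of $F_w$, which gives
one implication. The other follows from Lemma~\ref{lem:recycle}, applied to
the real and imaginary parts of $P$.
\end{proof}

\section{Invariants of the Discretised Program}\label{sec:compute}

To analyse $\mathcal P$ we must compute with its coefficients, and separate
the constants among them from the nonconstant functions. The next result
combines the Lindemann--Weierstrass theorem with its functional analogue, a
classical special case of Ax's theorem~\cite{Ax71}.

\begin{proposition}\label{prop:field}
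Given finitely many functions in $\Exp_m$, one can compute a finite extension
$L$ of $\Qbar(t_1,\dots,t_m)$, integers $a\le b$, numbers
$\mu_1,\dots,\mu_a\in\Qbar$, and expressions for the functions in the Laurent
polynomial ring $R=L[y_1^{\pm1},\dots,y_b^{\pm1}]$, such that:
\begin{enumerate}
\item $R$ embeds in the meromorphic functions on a ball $U\subseteq\Cx^m$, the
expressions map to the given functions, and $y_i\mapsto e^{\mu_i}$ for
$i\le a$;
\item $R$ has a basis over $R_0=\Qbar[y_1^{\pm1},\dots,y_a^{\pm1}]$ whose
image is linearly independent over $\Cx$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L$ contain the eigenvalues of all the polynomial matrices $B$ whose
exponentials occur. Over $L$ we compute the Jordan decomposition
$B=\sum_j\lambda_j\Pi_j+B_{\mathrm{nil}}$, with spectral projections $\Pi_j$.
Realise $L$ as a field of algebraic functions on a ball $U$ on which these
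finitely many data are holomorphic. On $U$ we have
\[ e^B=\sum_je^{\lambda_j}\,\Pi_j\,e^{B_{\mathrm{nil}}}, \]
and the matrices $\Pi_je^{B_{\mathrm{nil}}}$ have entries in $L$.

Let $\Lambda\subseteq L$ be the additive group generated by all the
eigenvalues. Linear relations over $\Q$ among given elements of $L$ can be
computed by expanding in a basis over $\Qbar(t)$, clearing denominators and
comparing coefficients. The subgroup $\Lambda\cap\Qbar$ consists of the
elements whose partial derivatives vanish, so it is computable, and the
quotient by it is torsion-free. We can therefore compute a $\Z$-basis
$\mu_1,\dots,\mu_b$ of $\Lambda$ whose first $a$ elements form a basis of
$\Lambda\cap\Qbar$. Map $y_i$ to $e^{\mu_i}$. This gives the required
expressions, and it is injective on $R_0$ by Lindemann--Weierstrass.

Let $(\beta_i)$ be a basis of $L$ over $\Qbar$, and let $\Lambda'$ be the
group generated by $\mu_{a+1},\dots,\mu_b$. It remains to show that the
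functions $\beta_ie^{\lambda}$, for $\lambda\in\Lambda'$, are linearly
independent over $\Cx$. This gives~(2), and also the injectivity in~(1).

Any finitely many $\beta_i$ take algebraic values on a dense set of points of
$U$ with algebraic coordinates. Expanding the coefficients of a $\Cx$-linear
relation among them in a basis of $\Cx$ over $\Qbar$ thus gives $\Qbar$-linear
relations. Hence the $\beta_i$ are independent over $\Cx$.

Next, suppose that $\sum_j\gamma_je^{\lambda_j}=0$ is a shortest nontrivial
relation with distinct $\lambda_j\in\Lambda'$ and with functions $\gamma_j$
algebraic over $\Cx(t)$. It has at least two terms, and we may divide by the
first so that this term is $1$. Each partial derivative of the relation is a
shorter relation of the same kind, so every term is constant. Then $e^\lambda$
is an algebraic function for some nonzero $\lambda\in\Lambda'$. But $\lambda$
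is a nonconstant algebraic function. Restricting to a general line, we would
conclude that $z\mapsto e^z$ is algebraic, which is false.
\end{proof}

Apply this to the coefficients of $\mathcal P$. Let $K$ and $K_0\subseteq\E$
be the fraction fields of $R$ and $R_0$, and let $\mathcal G\subseteq R^d$ be
the set of vectors reachable at $q^*$.

\begin{lemma}\label{lem:descent}
The complex polynomials of degree at most $D$ that vanish on $S_q$ are spanned
over $\Cx$ by those polynomials in $K_0[x]$ of degree at most $D$ that vanish
on $\mathcal G$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:disc}, $P\in\Cx[x]$ vanishes on $S_q$ if and only if
$P(G)=0$ for all $G\in\mathcal G$. As the $G$ are entire, we may test this on
$U$. Write $P=\sum_i\gamma_iP_i$, with $\gamma_i\in\Cx$ linearly independent
over $K_0$, $P_i\in K_0[x]$ and $\deg P_i\le\deg P$. Expand each $P_i(G)$,
with coefficients in $K_0$, in the basis of Proposition~\ref{prop:field}(2).
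That basis is independent over $\Cx$, so $P(G)=0$ if and only if every
$P_i(G)=0$.
\end{proof}

Since $S_q$ is real, taking real and imaginary parts turns complex generators
of its ideal into real ones, and likewise for spanning sets. It thus suffices
to compute the relations over $K_0$ that hold on $\mathcal G$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We can decide whether a given $P\in K[x]$ vanishes on $\mathcal G$ by the
method of~\cite{MS04}. Compute the least family of ideals $I_v\subseteq K[x]$
such that $P\in I_{q^*}$, and such that $P'\circ f\in I_v$ whenever
$(v,f,v')$ is an edge and $P'\in I_{v'}$. The iteration stops by Hilbert's
basis theorem. Then $P$ vanishes on $\mathcal G$ if and only if $x_0$ is a
zero of the ideal at the initial node.

For $j=0,1,2,\dots$, use linear algebra to compute the space of polynomials in
$K_0[x]$ of degree at most $D$ that vanish on the vectors reachable at $q^*$
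in at most $j$ steps. Stop when a basis of this space vanishes on
$\mathcal G$. This eventually happens, because the spaces decrease and have
finite dimension.
\end{proof}

For Theorem~\ref{thm:main} we need the closure of a matrix monoid over $K$.
The algorithm of~\cite{HOPW23} is stated for algebraic numbers, so we give a
separate argument. It rests on the following fact, in which
$a^*=\{a^j:j\ge0\}$.

\begin{proposition}\label{prop:flat}
Let $S$ be a finitely generated monoid of square matrices over an
algebraically closed field of characteristic zero. Then
$\overline S=\overline{a_1^*\cdots a_s^*}$ for some $a_1,\dots,a_s\in S$.
\end{proposition}

The proof is in Appendix~\ref{app:flat}. Let $\overline K$ be the algebraic
closure of $K$. It is the algebraic closure of a rational function field over
$\Q$.

\begin{proposition}\label{prop:monoid}
Given a finite set $\Sigma$ of square matrices over $\overline K$, one can
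compute the Zariski closure of the monoid $S$ that it generates.
\end{proposition}
\begin{proof}
We can compute the lattice of multiplicative relations among
$\lambda_1,\dots,\lambda_n\in\overline K^\times$. Indeed, a product
$\prod_i\lambda_i^{n_i}$ lies in $\Qbar$ exactly when
$\sum_in_i\,\partial\lambda_i/\lambda_i=0$ for each partial derivative
$\partial$ with respect to a transcendence basis. These are computable linear
conditions on the exponents. A basis of their integer solutions gives finitely
many algebraic numbers, and the multiplicative relations among algebraic
numbers are computable~\cite{Mas88}.

Next we compute $\overline{a^*}$ for an $n\times n$ matrix $a$. After a change
of basis, $a=a_0\oplus a_1$, with $a_0$ nilpotent and $a_1$ invertible. Apart
from $1,a,\dots,a^{n-1}$, the set $\overline{a^*}$ is the closure of
$0\oplus\Gamma$, where $\Gamma$ is the algebraic group generated by $a_1$.
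Write $a_1=a_{\mathrm{d}}a_{\mathrm{u}}$, with commuting diagonal and
unipotent factors. Then $\Gamma$ is the product of
$\{\exp(z\log a_{\mathrm u}):z\in\overline K\}$ and the group of diagonal
matrices whose entries satisfy all multiplicative relations among the
diagonal entries of $a_{\mathrm d}$~\cite{DJK05}. Both factors are computable.

Finally, enumerate all tuples $(a_1,\dots,a_s)$ of elements of $S$. For each,
compute $Y=\overline{a_1^*\cdots a_s^*}$, and stop if $\Sigma Y\subseteq Y$.
Since $1\in Y\subseteq\overline S$, we then have $Y=\overline S$. The search
terminates by Proposition~\ref{prop:flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The program $\mathcal P$ is affine. As in~\cite{HOPW23}, encode a vector $x$
at node $v$ by a long vector that has $(x,1)$ in the block indexed by $v$ and
zeros elsewhere. Each edge then acts as a matrix, which sends vectors at other
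nodes to zero. By Proposition~\ref{prop:monoid} we can compute the closure $Y$
of the orbit of the encoded initial vector under these matrices. The last
coordinate of block $q^*$ is $0$ or $1$ on the orbit. Intersecting $Y$ with
the hyperplane where it is $1$, and projecting, therefore gives the ideal
$I\subseteq\overline K[x]$ of $\mathcal G$.

The generators of $I$ have coefficients in a field
$K_0(z)[\vartheta]$, where $z$ is a tuple of indeterminates and $\vartheta$ is
algebraic over $K_0(z)$. Eliminate $\vartheta$ using its minimal polynomial,
contract the result from $K_0(z)[x]$ to $K_0[z,x]$, and eliminate $z$. These
operations are effective~\cite[Chapters~6 and~8]{BW93}, and they give
generators of $I\cap K_0[x]$. By Lemma~\ref{lem:descent}, the real and
imaginary parts of these generators generate $\I(S_q)$.
\end{proof}

\section{Limits of Computability}\label{sec:limits}

A location is reachable if and only if $1\notin\I(S_q)$, so
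Theorem~\ref{thm:main} fails wherever reachability is undecidable. This is the
case for timed automata with one additional stopwatch~\cite{HKPV98}, and over
bounded time if slopes may be negative~\cite{BDG11}. In particular we cannot
allow guards on the plant variables, which can imitate such timers.

We have made one further assumption: an update may depend only on timers that
its guard bounds. An unbounded clock can be copied into the plant and used
additively, so in a linear automaton the assumption only prevents such a clock
from multiplying a plant variable. Dropping it leaves reachability of
locations decidable. Theorem~\ref{thm:degree} also continues to hold, since
the updates can use the copies. Nevertheless Theorem~\ref{thm:main} fails.

\begin{theorem}\label{thm:undec}
If updates may depend on unbounded clocks, then no algorithm computes the
strongest algebraic invariants of linear timed automata. This holds even with
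no parameters and with two plant variables, both of derivative zero.
\end{theorem}
\begin{proof}[Proof sketch (details in Appendix~\ref{app:undec})]
Differences of clocks store the counters of a vector addition system with
resets. Guards cannot read these differences, but an update can multiply a
plant variable by a factor that vanishes when a counter becomes too large. The
two plant variables then satisfy a nonzero relation exactly when the counters
are bounded, and boundedness is undecidable.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:flat}}\label{app:flat}

The group argument below follows the ideas of~\cite{DJK05}, and the induction
on rank using exterior powers follows those of~\cite{HOPW23}. For related
Burnside-type results on matrix semigroups, see~\cite{GLSW26}. We use two
classical facts. A nonempty closed subsemigroup of a linear algebraic group is
a subgroup. A finitely generated torsion subgroup of a linear group is finite
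(Schur's theorem).

Let $S$ be generated by a finite set $\Sigma$ of $n\times n$ matrices over the
algebraically closed field $F$. Call a set of matrices \emph{tame} if it lies
in $\overline{a_1^*\cdots a_s^*}$ for some $a_1,\dots,a_s\in S$. Finite
subsets of $S$ are tame. Subsets, closures and finite products of tame sets
are tame. So are finite unions, because $1\in a^*$. We must show that $S$ is
tame.

\begin{lemma}\label{lem:group}
Let $F^n=U\oplus U'$, and let $H\cong\GL(U)$ be the group of matrices with
image $U$ and kernel $U'$. If $X\subseteq H\cap S$ is nonempty and tame, then
the subgroup $\langle X\rangle$ of $H$ is tame.
\end{lemma}
\begin{proof}
We take closures in $H$, whose identity we denote by $e$. For
$\gamma\in H\cap S$, the closure $C_\gamma$ of $\{\gamma^j:j\ge1\}$ is a tame
subgroup. In particular $\{e\}$ and $\{\gamma^{-1}\}$ are tame.

Choose a closed irreducible tame set $N\subseteq H$ that contains $e$ and has
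maximal dimension. If $Y\subseteq H$ is irreducible and tame and contains $e$,
then so is $\overline{NY}$, which contains $N$. Hence $\overline{NY}=N$ and
$Y\subseteq N$. Taking $Y=N$ shows that $N$ is a subgroup. Taking
$Y=\gamma N\gamma^{-1}$ shows that each $\gamma\in H\cap S$ lies in the
normaliser $N'$ of $N$. Taking for $Y$ the identity component of $C_\gamma$
shows that $\gamma$ has finite order modulo $N$. The image of $H\cap S$ in the
linear algebraic group $N'/N$ is thus a semigroup of torsion elements, and so
is a torsion group.

Let $X_1,\dots,X_s$ be the irreducible components of the subspace $X$, and
choose $\gamma_i\in X_i$. Taking $Y=\gamma_i^{-1}X_i$ gives
$X_i\subseteq\gamma_iN$. By Schur's theorem the $\gamma_i$ generate a finite
subgroup of $N'/N$. Hence $\langle X\rangle$ lies in finitely many cosets
$\gamma N$ with $\gamma\in H\cap S$, and these are tame.
\end{proof}

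We show by downward induction on $r$ that the elements of $S$ of rank $r$ form
a tame set. The case $r=0$ is trivial, so let $r\ge1$. Let $S'$ consist of the
identity and the elements of $S$ of rank greater than $r$. It is tame by
induction. The set $A$ of matrices of rank $r$ in $S'\Sigma$ is then tame.
Given a word in $\Sigma$ whose product has rank $r$, repeatedly cut off the
shortest nonempty prefix of rank at most $r$. This writes the product as
$a_1\cdots a_jb$, with $j\ge0$, $a_i\in A$ and $b\in S'$. It therefore
suffices to show that the products of elements of $A$ that have rank $r$ form
a tame set.

Let $W$ be the $r$-th exterior power of $F^n$, and put $w=\dim W$. Each
$a\in A$ acts on $W$ as a rank-one map $v\mapsto\ell_a(v)v_a$. A product
containing a factor from $A$ has rank $r$ exactly when it acts on $W$ as a
nonzero map. For $a,b\in A$, write $a\to b$ if $asb$ has rank $r$ for some
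$s\in S$, that is, if $\ell_a(sv_b)\ne0$. If also $\ell_b(s'v_c)\ne0$, then
$\ell_a(sbs'v_c)=\ell_a(sv_b)\ell_b(s'v_c)\ne0$. So the relation is
transitive. Choose a finite set $B\subseteq S$ whose actions on $W$ span those
of $S$. The witness $s$ can always be taken in $B$. Call $a$ \emph{recurrent}
if $a\to a$. The recurrent elements fall into \emph{classes} of mutually
related elements.

Suppose that $b_i\to b_i'$ for $1\le i\le h$, with witnesses $s_i$, and that
$b_i\not\to b_j'$ whenever $i>j$. Then the matrix $(\ell_{b_i}(s_jv_{b_j'}))$
is triangular with nonzero diagonal, so $h\le w$. We use this twice.
\begin{itemize}
\item There are at most $w$ classes. Take $b_i=b_i'$ to be representatives of
distinct classes, listed so that $b_i\to b_j$ implies $i\le j$.
\item A product of rank $r$ has at most $w+1$ non-recurrent factors. If these
are $b_1,\dots,b_{h+1}$ in order, take $b_i'=b_{i+1}$. A relation
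$b_i\to b_{j+1}$ with $i>j$ would make $b_i$ recurrent.
\end{itemize}
By transitivity, the factors belonging to any one class are consecutive. A
product of rank $r$ thus splits into at most $2w+1$ blocks, each either one
element of $A$ or a product of rank $r$ from a single class. It remains to
treat the products from one class.

Fix $c$ in the class and $s\in S$ with $\ell_c(sv_c)\ne0$, and put $g=cs$.
Both $g$ and $g^2$ have rank $r$, so $F^n=\im g\oplus\ker g$. Let $H$ be the
corresponding group. It contains every matrix of rank $r$ in $gSg$. For each
$a$ in the class, the relations $c\to a$ and $a\to c$ give $x_a\in gcB$ and
$y_a\in Bg$ such that $x_aa$ and $ay_a$ have rank $r$. Then $h_a=x_aay_a$ has
rank $r$ and lies in $H$. Taking inverses in $H$, the matrix
$p=ay_ah_a^{-1}x_a$ satisfies $p\,ay_a=ay_a$. Since $ay_a$ and $a$ have the
same image, $pa=a$. That is,
\[ a=ay_a\,h_a^{-1}\,x_aa . \]
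Substitute this for each factor of a product of rank $r$ from the class:
\[ a_1\cdots a_j=a_1y_{a_1}\cdot h_{a_1}^{-1}\,(x_{a_1}a_1a_2y_{a_2})\,
   h_{a_2}^{-1}\cdots h_{a_j}^{-1}\cdot x_{a_j}a_j . \]
Each $h_{a_i}$ and each bracketed factor has rank $r$, and so lies in the tame
set $X=H\cap gcB(A\cup A^2)Bg\subseteq H\cap S$. The product therefore lies in
$ABg\cdot\langle X\rangle\cdot gcBA$, which is tame by Lemma~\ref{lem:group}.
This completes the induction. \qed

\section{Proof of Theorem~\ref{thm:undec}}\label{app:undec}

A \emph{reset VASS} has a finite control and $n\ge1$ counters with values in
$\N$, initially zero. Each transition increments a counter, decrements a
positive counter, or resets a counter to zero. It is undecidable whether the
reachable counter values are bounded~\cite{DFS98}. In a \emph{lossy} run, the
counter just operated on may also drop to any smaller natural number. Every
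run is a lossy run, and by monotonicity every lossy run is dominated by a run
with the same transitions. So allowing losses does not affect boundedness. To
simulate lossy runs we borrow from~\cite{HOPW23} the device of annihilating a
variable on illegal steps.

The automaton has plant variables $z$ and $y$, initially $1$ and $0$. It has
$n+1$ pairs of clocks and one further clock. The latter ensures that time
passes only in designated \emph{waits}, each lasting exactly one unit. A
location records the control state of the VASS and an assignment of distinct
pairs to the counters. A counter assigned the pair $(a,b)$ has value $a-b$,
which does not change as time passes.

Consider a transition on the counter stored in $(a,b)$, and let $(a',b')$ be
the spare pair. Let $\gamma$ be $a-b+1$, $a-b-1$ or $0$, according as the
transition is an increment, a decrement or a reset. The automaton proceeds as
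follows.
\begin{enumerate}
\item For a decrement, set $z:=(a-b)z$. In all cases, reset $a'$.
\item Repeat any number of times: set $z:=(\gamma-a')z$ and wait.
\item Reset $b'$, assign $(a',b')$ to the counter, and change the control
state.
\end{enumerate}
If $z\ne0$ after step~1, then the transition is enabled and $\gamma\ge0$.
After $j$ repetitions of step~2, the counter receives the value $j$, and $z$
has been multiplied by $\gamma(\gamma-1)\cdots(\gamma-j+1)$. This factor is
nonzero exactly when $j\le\gamma$. The runs that keep $z\ne0$ therefore
simulate precisely the lossy runs of the VASS.

Between any two simulated transitions, and also initially, allow an edge to a
final location. This edge sets $y$ to $z$ times the sum of the counters. The
final location has a self-loop that doubles both $y$ and $z$. All updates are
linear in $(y,z)$.

Let $\mathcal N$ be the set of counter sums of configurations reachable by
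lossy runs. In the final location, $(y,z)$ always lies on one of the lines
$y=sz$ with $s\in\mathcal N$, and it takes infinitely many values on each of
them. Hence the ideal of that location contains a nonzero polynomial in $y$
and $z$ alone if and only if $\mathcal N$ is finite. Given generators of the
ideal, we could decide this by elimination, and so decide boundedness of the
VASS. \qed

\end{document}
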